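\documentclass{amsart}
\usepackage{amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Alt}{Alt}
\DeclareMathOperator{\soc}{Soc}

\begin{document}
\title[Bounding a vertex-stabiliser by counting]{Bounding a vertex-stabiliser
by counting: a short proof of the reduction to simple groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Praeger, Spiga and Verret reduced the problem of bounding a vertex-stabiliser,
in a quasiprimitive or biquasiprimitive group of automorphisms of a connected
graph, to the same problem for non-abelian simple groups. We derive both of
their reduction theorems from one elementary count of homomorphisms. No
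structure theorem of O'Nan--Scott type is needed, and the resulting bounds are
smaller. We also repair a step of the original argument concerning
non-bipartite graphs.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

The purpose of this paper is to give a short, self-contained proof of the two
main theorems of Praeger, Spiga and Verret~\cite{PSV}. We begin with the
terminology needed to state them. Groups and graphs are finite, graphs are
simple, and groups act on the right.

\begin{definition}
For $d\geq1$, write $(\Gamma,G)\in\mathcal{A}(d)$ if $\Gamma$ is a connected
graph of valency at most $d$ and $G\leq\Aut(\Gamma)$ is transitive on the vertex
set $V\Gamma$. Given $f:\mathbb{N}\to\mathbb{N}$, a member $(\Gamma,G)$ of
$\mathcal{A}(d)$ is \emph{$f$-bounded} if its vertex-stabilisers $G_\alpha$ have
order at most $f(d)$.
\end{definition}

Let $k$ be the largest number of orbits of a non-identity normal subgroup of a
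transitive group $G$. Then $G$ is \emph{quasiprimitive} if $k=1$ and
\emph{biquasiprimitive} if $k=2$. The socle of such a group is a power of a
simple group, called its \emph{socle factor}.

\begin{definition}
Put $d_0=d(d-1)$. For $f,g,g_1,g_2:\mathbb{N}\to\mathbb{N}$, let
\begin{align*}
\widehat{g}(d)&=\bigl(d\,g(d)^{d^dg(d)^{2d}}\bigr)!,\\
\overline{g_1\ast g_2}(d)&=\bigl(d_0\,(g_1(d_0)g_2(d_0))^{d_0^{d_0}
\min\{g_1(d_0),g_2(d_0)\}^{2d_0}}\bigr)!,
\end{align*}
and let $\tilde f(n)=f(d)$ whenever $(d-1)(d-2)<n\leq d(d-1)$. Thus
$\tilde f(d_0)=f(d)$ for $d\geq2$.
\end{definition}

The results to be proved are \cite[Theorems~4 and~5]{PSV}; all our references
to~\cite{PSV} are to its arXiv version. Uniqueness of a pair always means
uniqueness up to isomorphism.

\begin{theorem}\label{thm:qp}
Suppose that $(\Gamma,G)\in\mathcal{A}(d)$ and that $G$ is quasiprimitive, with
socle factor $T$. Then at least one of the following holds.
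\begin{enumerate}
\item $|G_\alpha|\leq(d\,d!)!$ for all $\alpha\in V\Gamma$.
\item There is a pair $(\Lambda,T)\in\mathcal{A}(d)$, uniquely determined by
$(\Gamma,G)$, such that $(\Gamma,G)$ is $\widehat g$-bounded whenever
$(\Lambda,T)$ is $g$-bounded, and $(\Lambda,T)$ is $f$-bounded whenever
$(\Gamma,G)$ is $f$-bounded.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{thm:biqp}
Suppose that $(\Gamma,G)\in\mathcal{A}(d)$ and that $G$ is biquasiprimitive,
with socle factor $T$. Then at least one of the following holds.
\begin{enumerate}
\item $|G_\alpha|\leq(d^2(d_0!)^2)!$ for all $\alpha\in V\Gamma$.
\item There are pairs $(\Lambda_1,T),(\Lambda_2,T)\in\mathcal{A}(d_0)$, possibly
isomorphic and uniquely determined by $(\Gamma,G)$, such that $(\Gamma,G)$ is
$\overline{g_1\ast g_2}$-bounded whenever $(\Lambda_i,T)$ is $g_i$-bounded for
$i=1,2$, and both pairs are $\tilde f$-bounded whenever $(\Gamma,G)$ is
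$f$-bounded.
\end{enumerate}
\end{theorem}

Our proof gives more in Part~(2). If $s$ is the order of a vertex-stabiliser of
$T$ on $\Lambda$, respectively on either one of the $\Lambda_i$, then
\[
s\leq|G_\alpha|\leq(d!\,s^d)!,\qquad\text{respectively}\qquad
s\leq|G_\alpha|\leq\bigl(2(d!)^2(ds)^{2d}\bigr)!.
\]

\subsection{Earlier work}
Weiss~\cite{Weiss} conjectured that $|G_\alpha|$ is bounded in terms of $d$ when
$(\Gamma,G)\in\mathcal{A}(d)$ and $G_\alpha$ is primitive on the neighbourhood
$\Gamma(\alpha)$. Praeger~\cite{PConj} proposed the same for quasiprimitive local
actions. Her normal quotient method~\cite{ImpGr} reduces both conjectures to
groups that are quasiprimitive or biquasiprimitive on vertices. Conder, Li and
Praeger~\cite{CLP} began the analysis of the quasiprimitive case, and
Theorems~\ref{thm:qp} and~\ref{thm:biqp} carry the reduction through to simple
groups. For an application, see~\cite{PPSS}.

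The only earlier proof of these theorems known to us is the one in~\cite{PSV}. It
works through Praeger's descriptions of quasiprimitive~\cite{P1} and
biquasiprimitive~\cite{P1b} groups, and its hardest cases are computations with
coordinates in product actions. We use none of this theory, but we do borrow
several ideas.

Elements carrying a vertex to each of its neighbours generate a transitive
subgroup. This is standard, and is used in \cite[Section~4]{PSV} and
in~\cite{BS}. Choosing a connected set of orbit representatives, and letting a
stabiliser act on generators by conjugation, come from \cite[Section~2]{PSV}; for
Cayley graphs, compare Godsil~\cite{Godsil}. The closest relative of our count is
the pigeonhole argument of \cite[Lemma~14]{PSV}, which bounds the number of
simple factors of the socle. Regular subproducts of the socle are used for the
diagonal types in \cite[Corollary~16]{PSV}. Finally, $\Lambda$ is the graph
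constructed in~\cite{PSV}, and so are the $\Lambda_i$, apart from a degenerate
case and the situation described next.

The $\Lambda_i$ in~\cite{PSV} are quotients of a ``distance at most two'' graph,
which is asserted to be connected in \cite[Notation~27]{PSV}. This is correct
when every edge of $\Gamma$ joins the two halves of the vertex set, for instance
when $G$ is arc-transitive. It can fail otherwise (Example~\ref{ex}). When it
fails we build a different graph, which retains the valency bound $d_0$. That
construction involves a choice. Every choice works, and uniqueness is then
secured by a fixed tie-breaking rule.

\subsection{Structure of the paper}
The new ingredient is to count the images of generators modulo a subgroup $M$
which \emph{need not be normal in $G$}. This leads to the following statement.

\begin{theorem}\label{thm:count}
Let $\Gamma$ be a connected graph with all valencies at most $d$, and let
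$M\trianglelefteq N\trianglelefteq G\leq\Aut(\Gamma)$. Assume that $N$ has at most
$k$ orbits on $V\Gamma$ and that $|N_\gamma:M_\gamma|\leq r$ for all
$\gamma\in V\Gamma$. Let $L$ be the group of all elements of $G$ that fix each
$M$-orbit setwise. Then, for all $\alpha\in V\Gamma$,
\[
|G_\alpha:L_\alpha|\leq(d!\,r^d)^k.
\]
In particular, if $M=1$, then $|G_\alpha|\leq(d!\,r^d)^k$.
\end{theorem}

For $M=1$, the bound $d^{k-1}(dk^2r)!$ was obtained in \cite[Theorem~10]{PSV}, and
\cite[Remark~11]{PSV} asks for a significant improvement. Ours is polynomial
in~$r$.

We prove Theorem~\ref{thm:count} in Section~\ref{sec:bound} and collect three
small lemmas in Section~\ref{sec:aux}. Theorems~\ref{thm:qp} and~\ref{thm:biqp}
follow in Sections~\ref{sec:qp} and~\ref{sec:biqp}, and Section~\ref{sec:ex}
gives the example.

\section{Boundedness}\label{sec:bound}

\begin{proof}[Proof of Theorem~\ref{thm:count}]
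Start with $X=\{\alpha\}$. If $X^N\neq V\Gamma$, then some edge joins $X^N$ to its
complement. Applying an element of $N$, we may suppose that one end of this edge
is in $X$, and we add the other end to $X$. Repeating this, we obtain a set $X$ of
representatives for the $N$-orbits in which each vertex after $\alpha$ is adjacent
to an earlier one.

Let $B=\bigcup_{x\in X}\Gamma(x)$, so that $|B|\leq kd$, and let $P$ be the
pointwise stabiliser in $G$ of $X\cup B$. Fixing the neighbourhoods $\Gamma(x)$
pointwise one after another, in the order in which $X$ was built, shows that
\begin{equation}\label{eq:P}
|G_\alpha:P|\leq(d!)^k.
\end{equation}
For each $\beta\in B$, choose $x_\beta\in X$ and $u_\beta\in N$ such that $u_\beta$
maps $x_\beta$ to $\beta$. Put $U=\langle u_\beta\mid\beta\in B\rangle$. The set
$X^U$ is $U$-invariant and contains $B$, so it contains all neighbours of each of
its vertices. Hence $X^U=V\Gamma$.

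Associate with each $g\in P$ the homomorphism
\[
\varphi_g:U\to N/M,\qquad u\mapsto g^{-1}ugM.
\]
The element $g^{-1}u_\beta g$ lies in $N$ and maps $x_\beta$ to $\beta$. It
therefore lies in $N_{x_\beta}u_\beta$, a set which meets at most $r$ cosets of
$M$. So there are at most $r$ possible images for each generator of $U$, and at
most $r^{kd}$ different homomorphisms $\varphi_g$.

Suppose that $\varphi_g=\varphi_h$, and write an arbitrary vertex as $\gamma=x^u$
with $x\in X$ and $u\in U$. Then
\[
\gamma^g=x^{g^{-1}ug}\qquad\text{and}\qquad\gamma^h=x^{h^{-1}uh}
\]
lie in the same $M$-orbit. Thus $g^{-1}h$ keeps every vertex in its $M$-orbit,
that is, $g^{-1}h\in L$. It follows that $|P:P\cap L|\leq r^{kd}$, and
with~\eqref{eq:P} this gives the bound. If $M=1$, then $L=1$.
\end{proof}

\begin{corollary}\label{cor:core}
In Theorem~\ref{thm:count}, suppose in addition that $G$ is vertex-transitive,
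that every non-identity normal subgroup of $G$ has at most $k$ orbits, and that
$M$ has more than $k$ orbits. Then $|G_\alpha|\leq\bigl(k(d!\,r^d)^k\bigr)!$.
\end{corollary}

\begin{proof}
Choose representatives $\alpha_i$ for the $N$-orbits, and $g_i\in G$ mapping
$\alpha_i$ to $\alpha$. Then $G=\bigcup_iNg_iG_\alpha$. As $N$ permutes the
$M$-orbits, it normalises $L$. So every $G$-conjugate of $L$ has the form
$L^{g_ih}$ with $h\in G_\alpha$.

By Theorem~\ref{thm:count} at $\alpha_i$, the subgroup $L^{g_i}\cap G_\alpha$ has
index at most $(d!\,r^d)^k$ in $G_\alpha$. Let $G_\alpha$ act on the disjoint union
of the coset spaces of these subgroups, a set of size at most $k(d!\,r^d)^k$. The
kernel lies in every $L^{g_ih}$, and hence in $\bigcap_{g\in G}L^g$. This normal
subgroup of $G$ fixes each $M$-orbit, so it has more than $k$ orbits and is
trivial. The action is therefore faithful.
\end{proof}

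\section{Auxiliary lemmas}\label{sec:aux}

Recall that a minimal normal subgroup is a direct product of isomorphic simple
groups.

\begin{lemma}\label{lem:regular}
Let $N$ be a direct product of simple groups, acting transitively on a set
$\Delta$. If every maximal normal subgroup of $N$ is transitive on $\Delta$, then
some $A\trianglelefteq N$ is transitive on $\Delta$ with $A_\alpha=1$ for all
$\alpha\in\Delta$.
\end{lemma}

\begin{proof}
Take $A$ minimal among the transitive normal subgroups of $N$, and suppose that
$A_\alpha\neq1$. The maximal normal subgroups of $N$ intersect trivially, so one
of them, say $M$, does not contain $A_\alpha$. The subgroup $A_\alpha M$ is
normalised by $N_\alpha M=N$, and hence equals $N$. Therefore
$A=A_\alpha(A\cap M)$, so $A\cap M$ is transitive. As $A\cap M<A$, this
contradicts the choice of~$A$.
\end{proof}

\begin{lemma}\label{lem:socle}
Let $(\Gamma,G)\in\mathcal{A}(d)$, where $G$ is quasiprimitive $(k=1)$ or
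biquasiprimitive $(k=2)$, and let $N$ be a minimal normal subgroup of $G$. If
$|N_\gamma|>d^{k-1}$ for some vertex $\gamma$, then $N=\soc(G)\cong T^l$ with $T$
non-abelian simple. Moreover, the maximal normal subgroups of $N$ are conjugate
in $G$, and each has quotient~$T$.
\end{lemma}

\begin{proof}
Suppose that $C=C_G(N)$ is non-trivial, so that it has at most $k$ orbits. The
stabiliser in $N$ of a vertex fixes the $C$-orbit of that vertex pointwise. If $C$
is transitive, this gives $N_\gamma=1$. If $C$ has two orbits, then by
connectedness $\gamma$ has a neighbour $\delta$ outside $\gamma^C$, so
$N_{\gamma\delta}=1$ and $|N_\gamma|\leq d$. Both contradict the hypothesis.

Hence $C=1$, so $N$ is non-abelian and is the only minimal normal subgroup of $G$.
The maximal normal subgroups of $N$ are the products of all but one of its simple
factors, and $G$ permutes these factors transitively.
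\end{proof}

Let a group $N$ act, not necessarily faithfully, on a graph $\Theta$, and let
$M\trianglelefteq N$. The \emph{normal quotient} $\Theta_M$ has the $M$-orbits as
vertices, two distinct orbits being adjacent when some edge of $\Theta$ joins them.

\begin{lemma}\label{lem:quotient}
Suppose that $\Theta$ is connected of valency at most $d$, that $N$ is
vertex-transitive, and that $M$ is an intransitive maximal normal subgroup of $N$.
Then $(\Theta_M,N/M)\in\mathcal{A}(d)$, and the stabiliser of $\theta^M$ has order
$|N_\theta:M_\theta|$.
\end{lemma}

\begin{proof}
The quotient is connected. Each orbit adjacent to $\theta^M$ contains a neighbour
of $\theta$, which bounds the valency. The simple group $N/M$ is transitive on more
than one vertex, so it is faithful. The stabiliser is
$N_\theta M/M\cong N_\theta/M_\theta$.
\end{proof}

To compare bounds we use the inequality
\begin{equation}\label{eq:wr}
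a!\,(b!)^a\leq(ab)!,
\end{equation}
whose left side is the order of the subgroup $\Sym(b)\wr\Sym(a)$ of $\Sym(ab)$.

\section{Proof of Theorem~\ref{thm:qp}}\label{sec:qp}

We may assume that $G\neq1$. Let $N$ be a minimal normal subgroup of $G$. It is
transitive.

Suppose first that every maximal normal subgroup of $N$ is transitive. By
Lemma~\ref{lem:regular}, $N$ has a regular normal subgroup $A$.
Theorem~\ref{thm:count} gives $|N_\alpha|\leq d!$ when applied to
$1\trianglelefteq A\trianglelefteq N$, and then $|G_\alpha|\leq d!\,(d!)^d$ when
applied to $1\trianglelefteq N\trianglelefteq G$. By~\eqref{eq:wr} with $a=d$ and
$b=d!$, Part~(1) holds.

Otherwise, let $M$ be an intransitive maximal normal subgroup of $N$. The index
$r=|N_\alpha:M_\alpha|$ does not depend on $\alpha$, and Corollary~\ref{cor:core}
with $k=1$ gives
\begin{equation}\label{eq:qp}
r\leq|G_\alpha|\leq(d!\,r^d)!.
\end{equation}
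If $r=1$, then Part~(1) holds, so assume that $r\geq2$. By Lemma~\ref{lem:socle},
$N=\soc(G)$, $N/M\cong T$, and $M$ is unique up to conjugacy in $G$. So
$(\Lambda,T)=(\Gamma_M,N/M)$ is uniquely determined by $(\Gamma,G)$. By
Lemma~\ref{lem:quotient}, it lies in $\mathcal{A}(d)$ and its vertex-stabilisers
have order $r$.

If $|G_\alpha|\leq f(d)$, then $r\leq f(d)$. If $r\leq g(d)$, then
\[
d!\,r^d\leq d^dr^{2d}\leq r^{d^dr^{2d}}\leq d\,g(d)^{d^dg(d)^{2d}},
\]
so $|G_\alpha|\leq\widehat g(d)$ by~\eqref{eq:qp}. Thus Part~(2) holds.\qed

\section{Proof of Theorem~\ref{thm:biqp}}\label{sec:biqp}

If $d\leq2$, then $|G_\alpha|\leq d$ and Part~(1) holds. So assume that $d\geq3$,
and put $c=d_0!$. Then
\begin{equation}\label{eq:c}
2d\leq d_0\qquad\text{and}\qquad d!\,d^d\leq(2d)!\leq c.
\end{equation}
Choose a minimal normal subgroup $N$ of $G$ inside a non-identity intransitive
normal subgroup. It has exactly two orbits $\Delta_1$ and $\Delta_2$, which $G$
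interchanges. By connectedness, every vertex has a neighbour in the other orbit.

Suppose first that every maximal normal subgroup of $N$ is transitive on
$\Delta_1$. Take $A$ as in Lemma~\ref{lem:regular}, and $\alpha\in\Delta_1$. Every
$A$-orbit contains $\alpha$ or a neighbour of $\alpha$, so there are at most $d+1$
of them. Also $|A_\gamma|\leq d$ for all $\gamma$, because $\gamma$ or one of its
neighbours has trivial stabiliser in $A$. Theorem~\ref{thm:count} for
$1\trianglelefteq A\trianglelefteq N$ gives
$|N_\gamma|\leq(d!\,d^d)^{d+1}\leq c^{d+1}$ for all $\gamma$. Applying it again to
$1\trianglelefteq N\trianglelefteq G$, and using~\eqref{eq:wr}, we get
\[
|G_\alpha|\leq\bigl(d!\,c^{d(d+1)}\bigr)^2\leq c^{4d^2}\leq(c!)^{d^2c}
\leq(d^2c^2)!.
\]
So Part~(1) holds.

Otherwise, some maximal normal subgroup $M$ of $N$ is intransitive on $\Delta_1$,
and so has at least three orbits on $V\Gamma$. Let $r_i=|N_\gamma:M_\gamma|$ for
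$\gamma\in\Delta_i$, and let $r=\max\{r_1,r_2\}$. Corollary~\ref{cor:core} with
$k=2$ gives
\begin{equation}\label{eq:biqp}
r\leq|G_\alpha|\leq\bigl(2(d!\,r^d)^2\bigr)!.
\end{equation}
If $r\leq d$, then $|G_\alpha|\leq(2c^2)!$ and Part~(1) holds, so assume that
$r>d$. By Lemma~\ref{lem:socle}, $N=\soc(G)$, $N/M\cong T$, and all maximal normal
subgroups of $N$ are $G$-conjugate to $M$. In particular, they all give the same
$r$, and each is intransitive on at least one $\Delta_i$.

\smallskip

\noindent\textsc{Claim. }The pair $(\Gamma,G)$ uniquely determines
$(\Lambda_1,T),(\Lambda_2,T)\in\mathcal{A}(d_0)$ whose vertex-stabilisers have
orders $s_1,s_2$ with $r/d\leq s_i\leq r$.

\smallskip

\noindent Let $e=\{\gamma,\delta\}$ be an edge between $\Delta_1$ and $\Delta_2$.
Then $N_e=N_{\gamma\delta}$ has index at most $d$ in both $N_\gamma$ and
$N_\delta$. Passing to images in $N/M$, we obtain
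\begin{equation}\label{eq:edge}
r/d\leq|N_e:M_e|\leq r_i\leq r\qquad(i=1,2).
\end{equation}

Let $\Theta_i$ be the graph on $\Delta_i$ joining vertices at distance $1$ or $2$
in $\Gamma$. If each vertex has $a$ neighbours in its own $N$-orbit and $b\geq1$ in
the other, then $\Theta_i$ has valency at most
\[
a^2+b(b-1)\leq(a+b)(d-1)\leq d_0.
\]
Suppose that the isomorphic graphs $\Theta_1,\Theta_2$ are connected, as they are
when $a=0$. Put $\Lambda_i=(\Theta_i)_M$; if one of these is a single vertex, use
the other one twice. Since $G$ preserves $\{\Theta_1,\Theta_2\}$, the result does
not depend on $M$. The claim follows from Lemma~\ref{lem:quotient}
and~\eqref{eq:edge}.

Suppose now that the $\Theta_i$ are disconnected. Let $E$ be an $N$-orbit of edges
between $\Delta_1$ and $\Delta_2$. As $|\Delta_1|=|\Delta_2|$, every vertex of
$\Gamma$ lies on the same number $n\geq1$ of members of $E$. Define a graph
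$\Theta$ on $E$ by joining distinct $e,e'$ if they share an end, or if some edge of
$\Gamma$ outside $E$ joins an end of $e$ to an end of $e'$. Since $\Gamma$ is
connected and $E$ covers its vertices, $\Theta$ is connected. Its valency is at
most
\[
2(n-1)+2n(d-n)=d_0-(n-1)(n-2)-(d-n)(d-n-1)\leq d_0.
\]
The group $N$ is transitive on $E$, but $M$ is not, because it is intransitive on
some $\Delta_i$. By Lemma~\ref{lem:quotient} and~\eqref{eq:edge},
$\Lambda_1=\Lambda_2=\Theta_M$ has the required properties. To remove the
dependence on $E$ and $M$, fix once and for all an enumeration of the isomorphism
classes of pairs consisting of a finite graph and a group of its automorphisms,
and take the first class that occurs as some $(\Theta_M,N/M)$.~$_\blacksquare$

\smallskip

If $|G_\alpha|\leq f(d)$, then $s_i\leq r\leq f(d)=\tilde f(d_0)$, so both pairs
are $\tilde f$-bounded. Conversely, suppose that $s_i\leq g_i(d_0)$ for $i=1,2$,
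and write $s=s_1$. Since $r>d$, we have $s\geq2$, and hence $d\leq s^{d-1}$. Using
$r\leq ds$ and~\eqref{eq:c}, we find that
\[
2(d!\,r^d)^2\leq2d^{4d}s^{2d}\leq s^{4d^2}\leq s^{d_0^2}
\leq\bigl(g_1(d_0)g_2(d_0)\bigr)^{d_0^{d_0}}.
\]
By~\eqref{eq:biqp}, $|G_\alpha|\leq\overline{g_1\ast g_2}(d)$. Thus Part~(2)
holds.\qed

\section{An example}\label{sec:ex}

\begin{example}\label{ex}
We show that the graphs $\Theta_i$ of Section~\ref{sec:biqp} can be disconnected.
Let $m\geq6$. The vertices of $\Gamma$ are the triples $(i,j,\varepsilon)$ with
$i,j$ distinct in $\{1,\dots,m\}$ and $\varepsilon=\pm1$. The neighbours of
$(i,j,\varepsilon)$ are $(j,i,-\varepsilon)$ and the triples $(i,j',\varepsilon)$
with $j'\neq i,j$. So $\Gamma$ has valency $d=m-1$ and is made up of $2m$ cliques
$Q_{i,\varepsilon}$, with an edge from $Q_{i,\varepsilon}$ to $Q_{j,-\varepsilon}$
whenever $i\neq j$. In particular, $\Gamma$ is connected.

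Let $G=\Sym(m)$ act by
$(i,j,\varepsilon)^g=(i^g,j^g,\varepsilon\operatorname{sgn}(g))$. This action is
biquasiprimitive, and the two orbits of $N=\Alt(m)$ are distinguished by
$\varepsilon$. Here $M=1$ and $r=(m-2)!/2>d$. Each vertex has only one neighbour in
the other orbit, so a path of length at most two with both ends in one orbit stays
inside a clique. Hence each $\Theta_i$ is a disjoint union of $m$ copies of
$K_{m-1}$.
\end{example}

\end{document}
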